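# A short proof of posterior contraction for variational Gaussian processes in linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianarisoa and Szabó proved contraction rates for Gaussian posteriors, and for their inducing-variable approximations, in mildly and severely ill-posed linear inverse problems with random design. We give a short elementary proof under weaker hypotheses. A second-moment computation bounds the posterior covariance, exact or variational, by a multiple of an explicit diagonal operator. The trace of that operator controls the variance, and its norm controls the bias.

## 1. The theorem

We use the setting of [1]. Let $\mathcal A:L_2(\mathcal T;\mu)\to L_2(\mathcal X;G)$ be a bounded injective linear operator with $\mathcal Ae_j=\kappa_jg_j$. Here $(e_j)$ is an orthonormal basis, $(g_j)$ is orthonormal, and $\kappa_j>0$. We observe $X=(x_i)_{i\le n}$ and $Y=(Y_i)_{i\le n}$, where
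$$
Y_i=\mathcal Af_0(x_i)+Z_i,\qquad x_i\sim G,\quad Z_i\sim N(0,1),
$$
and all $x_i,Z_i$ are independent. A noise level $\sigma\ne1$ is removed by dividing $Y$ and $\mathcal A$ by $\sigma$. Write $f_{0j}=\langle f_0,e_j\rangle$. The condition $f_0\in\bar H^\beta$ means $\sum_jj^{2\beta}f_{0j}^2<\infty$.

The prior $\Pi$ is the law of $f=\sum_j\sqrt{\lambda_j}\,\theta_je_j$, with $\theta_j$ independent $N(0,1)$.

The inducing variables $u=(u_1,\dots,u_m)$ are linearly independent measurable linear functionals of $f$. Equivalently [2, §2.10], $u_k=\sum_jv_{kj}\theta_j$ for linearly independent $v_1,\dots,v_m\in\ell^2$. They may depend on $n$ and, measurably, on $X$.

The variational posterior $\Psi^*$ minimises $\mathrm{KL}(\Psi\,\|\,\Pi(\cdot\mid X,Y))$ over the measures $\Psi=\int\Pi(\cdot\mid u)\,d\Psi_u(u)$ with $\Psi_u$ a nondegenerate Gaussian law. Let $K$ be the prior covariance matrix of $(\mathcal Af(x_i))_{i\le n}$. Let $Q=K_{\mathcal Af,u}K_{uu}^{-1}K_{u,\mathcal Af}$ be the prior covariance matrix of its conditional mean given $u$. For operators, $\|\cdot\|$ is the operator norm and $\preceq$ is the order of quadratic forms.

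**Theorem.** *Let $f_0\in\bar H^\beta$ and $\|g_j\|_\infty\lesssim j^\gamma$, with $\beta>0$ and $\gamma\ge0$. Assume one of the following.*

**(M)** *$\kappa_j\asymp j^{-p}$ and $\lambda_j\asymp j^{-1-2\alpha}$, with $\alpha,p>0$ and $\alpha+p>\frac12+\gamma$. Put $r_n=n^{-(\alpha\wedge\beta)/(1+2\alpha+2p)}$.*

**(S)** *$\kappa_j\asymp e^{-cj^p}$ and $\lambda_j\asymp j^{-\alpha}e^{-\xi j^p}$, with $c,\xi,p>0$ and $\alpha\ge0$. Put $r_n=(\log n)^{-\beta/p}$.*

*Then, for every $M_n\to\infty$,*
$$
E_{f_0}\,\Pi\big(\|f-f_0\|_{L_2(\mathcal T;\mu)}\ge M_nr_n\mid X,Y\big)\to0 .
$$
*If $\|K-Q\|$ is bounded in probability, then also*
$$
E_{f_0}\,\Psi^*\big(\|f-f_0\|_{L_2(\mathcal T;\mu)}\ge M_nr_n\big)\to0 .
$$

This contains Theorem 1 of [1], which has the same conclusions under stronger hypotheses:

| | Theorem 1 of [1] | Here |
|---|---|---|
| Case (M) | $(\alpha\wedge\beta)+p>\frac32+2\gamma$ | $\alpha+p>\frac12+\gamma$ |
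| Case (S) | $p\ge1$ | $p>0$ |
| Norm of $K-Q$ | bounded in expectation | bounded in probability |
| Trace of $K-Q$ | expectation $O(n\varepsilon_n^2)$ | no hypothesis |

In the last row, $\varepsilon_n$ is the rate of [1] for the direct problem; see Section 4. We have corrected two misprints in [1]. Its Theorem 1 prints $\|f_j\|_\infty$ where its proof and Corollary 1 have $\|g_j\|_\infty$. Its main text omits the inverse in $Q$, which its appendix includes.

## 2. Previous work and what is new

The only earlier proof of this theorem that I know is the one in [1]. It has four stages, supported by eight lemmas.

1. Contraction for $\mathcal Af$ in the empirical norm is derived from small-ball estimates and the testing theory for Gaussian priors [3].
2. A sieve and Rudelson's inequality convert this to the population norm.
3. A second sieve and the modulus of continuity of Knapik and Salomond [4] pass from $\mathcal Af$ to $f$.
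4. A theorem of Ray and Szabó [5] and a Kullback–Leibler bound of Nieman, Szabó and van Zanten [6] transfer the result to $\Psi^*$. This requires exponential bounds in all the earlier stages.

Direct bias–variance arguments are known in neighbouring settings, and I follow that approach. Knapik, van der Vaart and van Zanten [7] treat the exact posterior in the white noise model, where everything is diagonal. Yang, Bhattacharya and Pati [8] and Rosa [9] treat the exact posterior in direct regression; Rosa uses kernel ridge regression rates and the matrix Bernstein inequality. Nieman, Szabó and van Zanten [10] treat direct regression with a uniformly bounded basis and one particular choice of inducing variables.

I borrow three further ideas. Step 1 below is Titsias's calculation [11], written with projections as in [12]. Normalising the empirical covariance by the regularised population covariance is standard in kernel learning [13, 14]. So is comparing a Nyström error with the regularisation level in operator norm [15, 16].

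What is new is the reduction of the whole theorem to one inequality. For arbitrary inducing variables, with probability tending to one,
$$
\operatorname{Cov}(\Psi^*)\preceq2\big(1+\|K-Q\|^{1/2}\big)^2\operatorname{diag}\Big(\frac{\lambda_j}{1+n\lambda_j\kappa_j^2}\Big).
$$
This controls spread, sampling variance and bias directly in the norm of $f$, and it replaces all four stages above. One argument covers both posteriors and both kinds of ill-posedness. The tools are Gaussian conditioning, the variance of an i.i.d. sum, dominated convergence, Markov's inequality and elementary operator inequalities.

## 3. Proof

Identify $L_2(\mathcal T;\mu)$ with $\ell^2$ through $(e_j)$, and put
$$
d_j=\lambda_j\kappa_j^2,\qquad D=\operatorname{diag}(d_j),\qquad L=\operatorname{diag}(\sqrt{\lambda_j}),\qquad \Phi_{ij}=\sqrt{d_j}\,g_j(x_i).
$$
In both cases
$$
\sum_j\sqrt{d_j}\,\|g_j\|_\infty<\infty. \tag{1}
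$$
Indeed, the terms are $O(j^{\gamma-1/2-\alpha-p})$ in (M) and decay faster than any power in (S). In particular $\Phi:\ell^2\to\mathbb R^n$ is bounded.

For any bounded $F:\ell^2\to\mathbb R^n$, the series $(F\theta)_i=\sum_jF_{ij}\theta_j$ converge in $L_2(\Pi)$. In this notation $f=L\theta$ and $(\mathcal Af(x_i))_i=\Phi\theta$.

### Step 1. Both posteriors have the same form

Fix $X$. Let $\Pi_F$ be the posterior of $f$ in the working model $Y=F\theta+Z$, so that $d\Pi_F\propto e^{-\|Y-F\theta\|^2/2}\,d\Pi$. Put $B=I+F^*F$. By Gaussian conditioning, $\Pi_F$ has mean and covariance
$$
\begin{aligned}
\hat f&=LF^*(I+FF^*)^{-1}Y=LB^{-1}F^*Y,\\
\Sigma&=L^2-LF^*(I+FF^*)^{-1}FL=LB^{-1}L .
\end{aligned} \tag{2}
$$
The exact posterior is $\Pi_\Phi$.

Let $P$ be the orthogonal projection onto the span of $v_1,\dots,v_m$. We claim that $\Psi^*=\Pi_F$ with $F=\Phi P$.

The vector $F\theta$ is a linear function of $u$. Under $\Pi$, the centred vector $(\Phi-F)\theta$ is uncorrelated with $u$, hence independent of it. A measure $\Psi$ in the variational family changes only the law of $u$. So under $\Psi$ the vector $(\Phi-F)\theta$ keeps its law and remains independent of $u$. With constants that do not depend on $\Psi$,
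$$
\begin{aligned}
\mathrm{KL}(\Psi\|\Pi_\Phi)&=\mathrm{KL}(\Psi\|\Pi)+\tfrac12E_\Psi\|Y-\Phi\theta\|^2+\text{const}\\
&=\mathrm{KL}(\Psi\|\Pi)+\tfrac12E_\Psi\|Y-F\theta\|^2+\text{const}
=\mathrm{KL}(\Psi\|\Pi_F)+\text{const}.
\end{aligned}
$$
The measure $\Pi_F$ belongs to the family, since $\log(d\Pi_F/d\Pi)$ is a concave quadratic function of $u$. This proves the claim.

Moreover $K=\Phi\Phi^*$ and $Q=\Phi P\Phi^*$, so $\|K-Q\|=\|\Phi-F\|^2$. Both assertions of the theorem therefore follow if $\Pi_F$ contracts at rate $r_n$ whenever $F$ is a function of $X$ and
$$
\Delta:=1+\|\Phi-F\|
$$
is bounded in probability. We now prove this.

### Step 2. The covariance inequality

Let $H=(I+nD)^{-1/2}(\Phi^*\Phi-nD)(I+nD)^{-1/2}$. With $a_j=d_j/(1+nd_j)$, its entries are
$$
H_{jk}=\sqrt{a_ja_k}\,\sum_{i=1}^n\big(g_j(x_i)g_k(x_i)-\delta_{jk}\big).
$$
The summands are i.i.d. and centred. Since $\int|g_jg_k|\,dG\le1$, their variance is at most $\int g_j^2g_k^2\,dG\le\|g_j\|_\infty\|g_k\|_\infty$. Hence
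$$
E\|H\|^2\le\sum_{j,k}EH_{jk}^2\le\Big(\sum_j\sqrt n\,a_j\|g_j\|_\infty\Big)^2\longrightarrow0 .
$$
The limit follows from (1) by dominated convergence, because $\sqrt n\,a_j\le\min(n^{-1/2},\sqrt{d_j})$.

Thus the event $\Omega_n=\{\|H\|\le\frac12\}$ has probability tending to one. On this event,
$$
\tfrac12(I+nD)\preceq I+\Phi^*\Phi\preceq\tfrac32(I+nD). \tag{3}
$$
For $v\in\ell^2$, the triangle inequality in $\ell^2\oplus\mathbb R^n$ gives
$$
\|(v,\Phi v)\|\le\|(v,Fv)\|+\|\Phi-F\|\,\|v\|\le\Delta\,\|(v,Fv)\|.
$$
That is, $I+\Phi^*\Phi\preceq\Delta^2B$. By (3), $I+nD\preceq2\Delta^2B$ on $\Omega_n$. Inversion reverses the order of positive invertible operators, so on $\Omega_n$,
$$
\Sigma\preceq2\Delta^2\operatorname{diag}(s_j),\qquad s_j:=\frac{\lambda_j}{1+nd_j}. \tag{4}
$$

### Step 3. The covariance controls the risk

Let $w=(\mathcal Af_0(x_i))_{i\le n}$, so that the actual data are $Y=w+Z$. By (2),
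$$
R:=E_{f_0}\Big[\int\|f-f_0\|^2\,d\Pi_F\ \Big|\ X\Big]
=\|LB^{-1}F^*w-f_0\|^2+\operatorname{tr}(LB^{-1}F^*FB^{-1}L)+\operatorname{tr}\Sigma .
$$
The middle term is at most $\operatorname{tr}\Sigma$, since $F^*F\preceq B$. For the first term, take any $h\in\ell^2$ and write
$$
LB^{-1}F^*w-Lh=LB^{-1/2}\big[B^{-1/2}F^*(w-Fh)-B^{-1/2}h\big].
$$
Here $\|LB^{-1/2}\|^2=\|\Sigma\|$. Both $B^{-1/2}F^*$ and $B^{-1/2}$ have norm at most one, because $F^*F\preceq B$ and $I\preceq B$. So this vector has norm at most
$$
\|\Sigma\|^{1/2}\big(\|w-Fh\|+\|h\|\big)\le\Delta\,\|\Sigma\|^{1/2}\big(\|w-\Phi h\|+\|h\|\big).
$$
Now use (4) to bound both $\operatorname{tr}\Sigma$ and $\|\Sigma\|$. On $\Omega_n$ we obtain
$$
R\le8\Delta^4U,\qquad U:=\sum_js_j+\|Lh-f_0\|^2+\Big(\sup_js_j\Big)\big(\|h\|^2+\|w-\Phi h\|^2\big). \tag{5}
$$

### Step 4. Truncation

Let $\kappa(t)$ and $\lambda(t)$ be the decreasing functions of real $t\ge1$ given by the formulas in (M) or (S), so that $\kappa_j\asymp\kappa(j)$ and $\lambda_j\asymp\lambda(j)$. Put $b=\alpha\wedge\beta$ in (M) and $b=\beta$ in (S). Then $\sum_jj^{2b}f_{0j}^2<\infty$. In both cases $t^{1+2b}\lambda(t)$ is positive, continuous and eventually nonincreasing. Therefore
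$$
\lambda(t')\lesssim(t/t')^{1+2b}\lambda(t)\qquad(1\le t\le t'). \tag{6}
$$

For large $n$, define the real number $J\ge1$ by
$$
n\lambda(J)\kappa(J)^2=1 .
$$
In (M), $J=n^{1/(1+2\alpha+2p)}$. In (S), $(\xi+2c)J^p+\alpha\log J=\log n$. Either way, $J^{-b}\asymp r_n$.

Using $s_j\le1/(n\kappa_j^2)$ for $j\le J$ and $s_j\le\lambda_j$ for $j>J$, we get $s_j\lesssim\lambda(j\vee J)$. In particular $\sup_js_j\lesssim\lambda(J)$.

Choose $h_j=f_{0j}/\sqrt{\lambda_j}$ for $j\le J$, and $h_j=0$ otherwise. By (6) and the orthonormality of $(g_j)$, the four terms of $U$ satisfy
$$
\begin{aligned}
\sum_js_j&\lesssim\sum_j(j\vee J)^{-1-2b}\lesssim J^{-2b},\\
\|Lh-f_0\|^2&=\sum_{j>J}f_{0j}^2\lesssim J^{-2b},\\
\lambda(J)\,\|h\|^2&=\sum_{j\le J}\frac{\lambda(J)}{\lambda_j}f_{0j}^2\lesssim\sum_{j\le J}(j/J)^{2b}f_{0j}^2\lesssim J^{-2b},\\
\lambda(J)\,E\|w-\Phi h\|^2&=n\lambda(J)\sum_{j>J}\kappa_j^2f_{0j}^2\lesssim\sum_{j>J}f_{0j}^2\lesssim J^{-2b}.
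\end{aligned}
$$
Hence $EU\lesssim r_n^2$.

The event $\Omega_n\cap\{\Delta^4\le M_n\}$ depends only on $X$. On it, $R\le8M_nU$ by (5). Markov's inequality gives
$$
E_{f_0}\Pi_F\big(\|f-f_0\|\ge M_nr_n\big)\le\Pr(\Omega_n^c)+\Pr(\Delta^4>M_n)+\frac{8\,EU}{M_nr_n^2}\longrightarrow0 .
$$
This proves the theorem. ∎

## 4. Two by-products

Neither statement in this section is needed for the theorem. Let $P_m$ be the projection onto the first $m$ coordinates of $\ell^2$.

### Spectral features

Two choices of inducing variables are studied in [1].

- The *population features* are $u_k=\int(\mathcal Af)\,g_k\,dG=\sqrt{d_k}\,\theta_k$ for $k\le m$.
- The *empirical features* are the inner products of $\Phi\theta$ with the $m$ leading eigenvectors of $K$. Eigenvectors with eigenvalue zero are discarded.

**Corollary.** *Let $f_0$ and $(g_j)$ be as in the theorem. Assume (M) and $m\ge n^{1/(1+2\alpha+2p)}$, or (S) and $m^p\ge(\xi+2c)^{-1}\log n$. Then $\Psi^*$ contracts at rate $r_n$ for both choices.*

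*Proof.* In both cases $m\ge J$. For population features $P=P_m$. On $\Omega_n$, the upper bound in (3) gives
$$
\|K-\Phi P_m\Phi^*\|=\|\Phi(I-P_m)\|^2\le\tfrac32\Big(1+n\sup_{j>m}d_j\Big)\lesssim1 .
$$
For empirical features, $Q$ is the spectral truncation of $K$. It is a best approximation of $K$ in operator norm among matrices of rank at most $m$, so $\|K-Q\|\le\|K-\Phi P_m\Phi^*\|$. The theorem applies to both choices. ∎

This recovers Corollary 1 of [1] and removes its restriction $\gamma=0$ for population features in the mild case. With $\alpha=\beta$, the Volterra example of [1] ($p=1$, $\gamma=0$) now allows every $\beta>0$, instead of $\beta>1/2$. The Radon example ($p=1/4$, $\gamma=1/2$) allows $\beta>3/4$, instead of $\beta>9/4$.

### The trace hypothesis of [1] follows from its norm hypothesis

Write $K=K_1+K_2$ with $K_1=\Phi P_{\lfloor J\rfloor}\Phi^*$. Then $K_1$ has rank at most $J$, and $K_2\succeq0$. Compute the trace of $K-Q$ in an orthonormal basis adapted to the range and kernel of $K_1$. On the kernel, use $K-Q\preceq K$. This gives
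$$
\operatorname{tr}(K-Q)\le J\|K-Q\|+\operatorname{tr}K_2 .
$$
By (6) and the definition of $J$,
$$
E\operatorname{tr}K_2=n\sum_{j>J}d_j\lesssim\sum_{j>J}(J/j)^{1+2b}\lesssim J .
$$
So $E\|K-Q\|\lesssim1$ implies $E\operatorname{tr}(K-Q)\lesssim J$.

The quantity $n\varepsilon_n^2$ of [1] equals $J^{1+2\alpha-2b}$ in (M). In (S) it equals $n^{\xi/(\xi+2c)}$ times a power of $\log n$. In both cases $J\lesssim n\varepsilon_n^2$, so the trace hypothesis holds automatically.
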